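\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\def\P{{\mathbb{P}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\begin{document}

\title{A short proof of Noguchi's theorem on spanning bipartite quadrangulations of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noguchi determined the simple triangulations of the projective plane that have no spanning bipartite quadrangulation.
We give a short proof of his theorem. Besides elementary facts on surfaces, it uses only Tutte's $1$-factor theorem.
\end{abstract}

\section{Introduction}
We write $\P$ for the projective plane. All embeddings are $2$-cell embeddings, and graphs on the sphere are called \textit{plane} graphs.
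An embedded graph is a \textit{triangulation} if all its facial walks have length $3$, and a \textit{quadrangulation} if they all have length $4$.
Unless it is called \textit{simple}, a triangulation may have multiple edges and noncontractible loops. It never has a contractible loop.

A \textit{$2$-coloring} assigns black or white to each vertex, with no condition on adjacent vertices.
It is \textit{weak} if no face is monochromatic.
The \textit{edge-width} of an embedded graph is the least length of a noncontractible cycle.
The subject of this paper goes back to the following question.

\begin{que}[K\"undgen and Ramamurthi {\cite[Question 11.4]{KR}}]
\label{question}
On a fixed surface, does every triangulation of sufficiently large edge-width have a weak $2$-coloring?
\end{que}

The question is related to quadrangulations by a known equivalence (see \cite{NNO}), whose proof is recalled in Section \ref{prelim}.

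\begin{prop}
\label{equiv}
For a simple triangulation, having a weak $2$-coloring is equivalent to having a spanning bipartite quadrangulation.
\end{prop}

The first results concerned \textit{Eulerian} triangulations, in which all degrees are even.
K\"undgen and Thomassen \cite{KT} proved that every Eulerian triangulation of $\P$ has a spanning bipartite quadrangulation, and Enami \cite{En} extended this to projective spaces of higher dimension.
Nakamoto, Noguchi and Ozeki \cite{NNO} showed that a $K_7$ subgraph is the only obstruction for Eulerian triangulations of the torus.
For $\P$, Noguchi removed the assumption on the degrees. The terms in his theorem are defined in Subsection \ref{sub-tri}.

\begin{thm}[Noguchi \cite{No}]
\label{main}
A simple triangulation $G$ of $\P$ has no spanning bipartite quadrangulation if and only if it arises from $K_6$ on $\P$ in the following way:
into each face $f_i$ of $K_6$ $(1\le i\le 10)$ one pastes either nothing or, along a face $f_i'$, a plane triangulation $T_i$ that is quasi-Eulerian with respect to $f_i'$.
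\end{thm}

We give a new proof of Theorem \ref{main}. The main step is the following statement, which already answers Question \ref{question} for $\P$ with edge-width $4$.

\begin{thm}[Noguchi \cite{No}]
\label{noK6}
Every triangulation of $\P$ with no $K_6$ subgraph has a weak $2$-coloring.
\end{thm}

The proof in \cite{No} finds a vertex of degree $4$, a vertex of degree $6$, or two adjacent vertices of degree $5$ in a minimal counterexample, and applies a contraction designed for each.
Nine subcases then deal with the ways in which the contractions can create a $K_6$.
We keep two ideas from that proof: contracting a minimal counterexample, as was done earlier in \cite{NNO}, and using that edge-width at most $2$ guarantees a weak $2$-coloring.

The simplification has two sources.
First, we use a single contraction, which applies at any vertex of even degree and at two adjacent vertices of any odd degrees.
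This lets us contract at the vertices of noncontractible $3$-cycles, whatever their degrees, and a parity argument then replaces the subcases.
Second, one application of Tutte's theorem produces the whole quasi-Eulerian structure, and shows that it can be described without recursion (Lemma \ref{quasi}).

Theorem \ref{noK6} can also be deduced from Lov\'asz's matching lattice theorem \cite{Lo}, or from the computer-assisted extension of the Four Color Theorem to $\P$ by Inoue et al.\ \cite{IKMMS}; see Section \ref{remarks}.
We use neither of these, nor the Four Color Theorem, nor any lemma of \cite{No}.
Noguchi's results on the size of bipartite subgraphs follow as well.

\begin{cor}[Noguchi \cite{No}]
\label{size}
Let $G$ be a simple triangulation of $\P$. The largest number of edges in a bipartite subgraph of $G$ is $\frac23|E(G)|-1$ if $G$ has the form in Theorem \ref{main}, and $\frac23|E(G)|$ otherwise.
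\end{cor}

\section{Preliminary}
\label{prelim}
A vertex is \textit{even} or \textit{odd} according to its degree. Loops are cycles of length $1$.
An edge is \textit{bichromatic} if its ends have different colors, so a triangular face that is not monochromatic has exactly two bichromatic edges.

\begin{proof}[Proof of Proposition \ref{equiv}]
Given a weak $2$-coloring, delete the monochromatic edges. The faces merge in pairs, and a spanning bipartite quadrangulation remains.
Conversely, each face of a spanning quadrangulation $Q$ is cut by one diagonal into two faces of the triangulation.
So every triangular face has an edge of $Q$, and a bipartition of $Q$ is a weak $2$-coloring.
\end{proof}

We use the following standard facts; see \cite{MT}.

\begin{fact}
\label{top}
(i) A cycle on $\P$ separates $\P$ if and only if it is contractible. In that case it bounds a unique disk, called its inside. \\
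(ii) Any two noncontractible cycles of a graph on $\P$ have a common vertex. \\
(iii) Over $\mathbb{Z}_2$, the cycle space of a plane graph is generated by the face boundaries. That of a graph on $\P$ is generated by the face boundaries and any one noncontractible cycle.
\end{fact}

An edge set is the set of bichromatic edges of some $2$-coloring exactly when it meets every cycle in an even number of edges. It suffices to check this on the generators in (iii).

We also need the well-known embedding of $K_6$.

\begin{lem}
\label{K6}
Let $K_6$ be embedded in $\P$, let $z$ be any vertex, and let $u_i$ $(i\in\mathbb{Z}_5)$ be its neighbors in cyclic order.
The faces are $zu_iu_{i+1}$ and $u_iu_{i+1}u_{i+3}$ $(i\in\mathbb{Z}_5)$, and all other $3$-cycles are noncontractible. In particular: \\
(i) of any two complementary triples of vertices, exactly one spans a face; \\
(ii) any four vertices contain both a face and a noncontractible $3$-cycle.
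\end{lem}

\begin{proof}
As $K_6$ is nonplanar, any embedding of it in $\P$ is $2$-cell, and by Euler's formula it has ten faces, all triangular.
No $u_{i-1}u_iu_{i+1}$ is a face, since $u_i$ would then have degree $3$. So the second face at $u_iu_{i+1}$ is $u_iu_{i+1}u_{i+3}$.
If a $3$-cycle is contractible, the other three vertices lie on one side of it, since they are pairwise adjacent, and the other side is a face.
Statement (i) is read off from the list of faces. In (ii) we may take the four vertices to be $u_0,\dots,u_3$, and use $u_0u_1u_3$ and $u_0u_1u_2$.
\end{proof}

\subsection{Triangulations}
\label{sub-tri}
To \textit{paste} a plane triangulation $T$ into a face $g$ of another triangulation \textit{along} a face $g'$ of $T$ is to remove the two open faces and identify their boundaries.
Pasting the triangle $K_3$ has the same effect as pasting nothing.
A $3$-cycle of a plane triangulation is \textit{separating} if there are vertices on both of its sides.

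A plane triangulation is Eulerian if and only if its faces can be colored red and blue so that each edge lies on one face of each color.
The class of simple plane triangulations that are \textit{quasi-Eulerian with respect to} a face $f$ is defined recursively as follows \cite{No}.
Start with a simple Eulerian plane triangulation $E$ that has no separating $3$-cycle, and let $f$ be a red face of $E$.
\begin{itemize}
\item Into each red face other than $f$, one may paste any simple plane triangulation.
\item Into each blue face, one may paste a triangulation $B$ along a face $b'$, provided that $B$ is already known to be quasi-Eulerian with respect to $b'$.
\end{itemize}
The result is quasi-Eulerian with respect to $f$. We allow $E=K_3$, which adds only $K_3$ itself to the class.

\subsection{Dual cubic graphs of triangulations}
Let $G$ be a triangulation of the sphere or of $\P$. Its dual $G^*$ is a connected cubic multigraph, and we identify the edges of $G^*$ with those of $G$.
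A bridge of $G^*$ would be a loop of $G$ that separates the surface, that is, a contractible loop.
So $G^*$ has no bridge, and hence no loop. An odd set of vertices in a cubic graph is left by an odd number of edges. Therefore
\begin{equation}
\label{three}
\text{at least three edges leave each odd set of vertices of $G^*$.}
\end{equation}

\begin{thm}[Tutte \cite{Tu}]
\label{tutte}
If a multigraph $H$ of even order has no perfect matching, then there is a set $S\subseteq V(H)$ such that $H-S$ has at least $|S|+2$ components of odd order.
\end{thm}

The next lemma is a case of a theorem of Plesn\'ik \cite{Pl}.

\begin{lem}
\label{avoid}
For any set $A$ of two edges, $G^*-A$ has a perfect matching.
\end{lem}

\begin{proof}
Otherwise $G^*-A-S$ has at least $|S|+2$ odd components for some $S$.
Every edge of $G^*$ leaving one of them ends in $S$ or belongs to $A$.
So (\ref{three}) gives $3(|S|+2)\le 3|S|+4$, which is false.
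\end{proof}

\subsection{Lemmas for the proof}
Part (i) of the following lemma appears in \cite{NNO}, and part (ii) in \cite{No}. One argument gives both.

\begin{lem}
\label{extend}
(i) In a plane triangulation, every nonmonochromatic $2$-coloring of a face extends to a weak $2$-coloring. \\
(ii) A triangulation of $\P$ with a noncontractible cycle $C$ of length at most $2$ has a weak $2$-coloring.
\end{lem}

\begin{proof}
In (i), let $A$ consist of the two bichromatic edges of the given face.
In (ii), let $A=E(C)$ if $C$ has length $2$; if $C$ is a loop, let $A$ consist of the other two edges of a face at $C$.
By Lemma \ref{avoid}, the dual has a perfect matching $M$ disjoint from $A$.
The complement of $M$ contains two edges of every face, and in (ii) it contains two or none of the edges of $C$.
By Fact \ref{top}(iii), it is the set of bichromatic edges of a $2$-coloring, which is weak.
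In (i), this coloring extends the given one, after exchanging the colors if necessary.
\end{proof}

Next we treat a monochromatic face. The equivalence of (a) and (b) below is due to Noguchi, and so is the comparison of red and blue faces in the first step.
The second step is a standard barrier count. Barriers are used by Raghul and Kothari \cite{RK} to study the same matching problem in general cubic graphs.

\begin{lem}
\label{quasi}
For a simple plane triangulation $T$ with outer face $f$, the following are equivalent. \\
(a) $T$ is quasi-Eulerian with respect to $f$. \\
(b) Every $2$-coloring of $T$ in which $f$ is monochromatic has another monochromatic face. \\
(c) $T$ contains an Eulerian triangulation $H$ such that $f$ is a red face of $H$ and every blue face of $H$ is a face of $T$.
\end{lem}

\begin{proof}
All three statements hold for $K_3$, so assume $T\ne K_3$.

(a)$\Rightarrow$(b). We use induction on the construction of $T$, starting from $E$.
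The triangulation $E$ has equally many red and blue faces.
Counting its bichromatic edges from both sides shows that it also has equally many nonmonochromatic red and blue faces.
As $f$ is monochromatic, so is some blue face of $E$.
This face either is a face of $T$ or, by induction, contains a monochromatic face of $T$.

(b)$\Rightarrow$(c). As $T$ is simple and $T\neq K_3$, the set $R$ of neighbors of $f$ in $T^*$ has three elements.
Suppose that $T^*-f-R$ has a perfect matching.
The edges that lie neither in this matching nor on $f$ include no edge of $f$ and two edges of every other face.
By Fact \ref{top}(iii), they are the bichromatic edges of a $2$-coloring, contrary to (b).

Thus, by Theorem \ref{tutte}, $T^*-f-R-S_0$ has at least $|S_0|+2$ odd components for some $S_0$.
Put $S=S_0\cup R$. Counting the component $\{f\}$, we see that $T^*-S$ has at least $|S|$ odd components.
By (\ref{three}), each sends at least three edges to $S$, while $S$ can receive at most $3|S|$.
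Hence each sends exactly three, and these are all the edges at $S$.
So $S$ is independent and, as $T^*$ is connected, $T^*-S$ has no even component.

The faces in a component of $T^*-S$ form a region whose boundary consists of three edges of $T$.
This boundary is an even subgraph of a simple graph, hence a $3$-cycle, and the region is a disk.
Delete all vertices and edges in the interiors of these disks.
Color the disks red and the faces in $S$ blue. The resulting triangulation $H$ satisfies (c).

(c)$\Rightarrow$(a). We use induction on $|V(T)|$. Note that $H\ne K_3$, since $T\neq K_3$.
Consider any $3$-cycle of $H$. Suppose that it encloses $r$ red and $b$ blue faces of $H$, and that $k$ of its three edges lie on enclosed red faces.
Counting the enclosed edges gives $3r-k=3b-(3-k)$, so $k\in\{0,3\}$.
Thus the enclosed faces along the cycle all have the same color.

Delete the interior of a separating $3$-cycle of $H$, and repeat until none is left. The resulting triangulation $E$ has at least four vertices.
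Give each inner face $g$ of $E$ the common color of the faces of $H$ that lie in $g$ along its edges, and keep $f$ red.
Adjacent faces of $E$ get different colors, so $E$ is Eulerian.
If $g$ is blue, then the part of $H$ in the closure of $g$, with its outer face colored red, shows that the part of $T$ in the closure of $g$ satisfies (c).
By induction, that part is quasi-Eulerian with respect to its outer face. This gives (a).
\end{proof}

\subsection{Contracting alternate edges}
\label{sub-con}
In this subsection, $G$ is a simple triangulation of $\P$ in which every contractible $3$-cycle bounds a face.

Let $X$ consist of one even vertex, or of two adjacent odd vertices.
The edges with exactly one end in $X$ occur in a cyclic order around $X$.
Their number is $d(v)$ if $X=\{v\}$ and $d(u)+d(v)-2$ if $X=\{u,v\}$, so it is even.
Taking them alternately, we split them into two sets, the \textit{classes} of $X$.
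A face that meets $X$ contains exactly two of these edges, and they are consecutive. Hence
\begin{equation}
\label{one}
\text{each face that meets $X$ contains exactly one edge of each class.}
\end{equation}

A class $N$ is \textit{admissible} if no two of its edges have a common end outside $X$.
Then $N$ forms $|X|$ disjoint stars with centers in $X$.
Both classes of a single vertex are admissible.
If a class of $\{u,v\}$ is not admissible, it contains $uw$ and $vw$ for some $w$. By (\ref{one}), the $3$-cycle $uvw$ is then not a face, so it is noncontractible.

We now contract the stars. The $4$-, $6$- and $\{5,5\}$-contractions of \cite{No} are the cases of small degree.

\begin{lem}
\label{contract}
Suppose that $G$ has no weak $2$-coloring, and let $N$ be an admissible class of $X$. \\
(i) There is a triangulation $G'$ of $\P$ with fewer vertices than $G$ and no weak $2$-coloring, such that deleting $|X|$ suitable vertices from $G'$ leaves a subgraph of $G$.
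A cycle of this subgraph is contractible in $G'$ if and only if it is contractible in $G$. \\
(ii) No edge of $N$ lies on a noncontractible $3$-cycle.
\end{lem}

\begin{proof}
Contract each star of $N$ to a new vertex. This changes neither the surface nor the contractibility of closed walks.
A loop can only come from an edge joining two leaves of a star.
With the center, these leaves span a $3$-cycle that has two edges in $N$. By (\ref{one}) it is not a face, so the loop is noncontractible.

By (\ref{one}), the faces meeting $X$ become digons, and the other faces keep length $3$.
There is at least one face of the second kind, since otherwise coloring $X$ black and all other vertices white would be weak.
So no digon is the whole surface, and the two edges of a digon are distinct.
Deleting one of them merges the digon with a neighboring face, which keeps its length and its vertices.
Repeat this until no digon remains, and call the resulting triangulation $G'$.

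Suppose that $G'$ has a weak $2$-coloring.
Give the leaves of each star the color of the corresponding new vertex, and give its center the opposite color. All other vertices keep their colors.
Every edge of $N$ is now bichromatic, so by (\ref{one}) no face meeting $X$ is monochromatic.
Every other face of $G$ is colored like a face of $G'$.
So $G$ has a weak $2$-coloring, a contradiction.
Deleting the $|X|$ new vertices from $G'$ leaves a subgraph of $G$, and (i) follows.

A noncontractible $3$-cycle with an edge in $N$ contracts to a noncontractible closed walk of length at most $2$.
Whenever an edge of a digon is deleted, we can reroute the walk through the other edge.
So $G'$ would have a noncontractible cycle of length at most $2$, and hence a weak $2$-coloring by Lemma \ref{extend}(ii). This proves (ii).
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{noK6}]
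Let $G$ be a counterexample with as few vertices as possible.

\medskip
\noindent\textbf{Claim 1.} \textit{$G$ is simple, and every contractible $3$-cycle bounds a face.}

\smallskip
By Lemma \ref{extend}(ii), $G$ has no loop and no noncontractible $2$-cycle.
Let $C$ be a contractible cycle of length $k\in\{2,3\}$.
If there is no vertex inside $C$, then $C$ encloses exactly $k-2$ faces by Euler's formula, so $k=3$ and $C$ bounds a face.

Otherwise, let $T$ be the plane graph formed by $C$ and its inside, and let $G_0$ be obtained from $G$ by deleting everything inside $C$.
If $k=2$, delete one edge of $C$ from both graphs.
Both are now triangulations, and $G_0$ has a weak $2$-coloring by minimality.
If $k=3$, the common face $C$ is not monochromatic.
If $k=2$, take a face of $T$ at the remaining edge of $C$, and color its third vertex so that it is not monochromatic.
In both cases Lemma \ref{extend}(i), applied to $T$, completes a weak $2$-coloring of $G$. This contradiction proves Claim 1.

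\medskip
Thus Subsection \ref{sub-con} applies to $G$. By minimality, every triangulation $G'$ given by Lemma \ref{contract}(i) contains $K_6$.
Call a vertex or an edge of $G$ \textit{essential} if it lies on a noncontractible $3$-cycle.
Lemma \ref{contract}(ii) says that a class containing an essential edge is not admissible.

\medskip
\noindent\textbf{Claim 2.} \textit{Every essential vertex $u$ is odd, and every edge from $u$ to an odd vertex is essential.}

\smallskip
The vertex $u$ is incident with at least two essential edges.
If $u$ were even, one of the two admissible classes of $\{u\}$ would contain an essential edge. So $u$ is odd.
Let $v$ be an odd neighbor of $u$. An essential edge at $u$ other than $uv$ belongs to a class of $\{u,v\}$.
This class is not admissible, so some $3$-cycle $uvw$ is noncontractible.

\medskip
\noindent\textbf{Claim 3.} \textit{If all vertices of a face $uvx$ are essential, then $uv$ lies on at least two noncontractible $3$-cycles.}

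\smallskip
By Claim 2, the vertices $u,v,x$ are odd and the edges $ux,vx$ are essential.
By (\ref{one}), these two edges lie in different classes of $\{u,v\}$, so neither class is admissible.
Each class therefore gives a noncontractible $3$-cycle through $uv$. These cycles are different because the classes are disjoint.

\medskip
We now find a $K_6$ in $G$, which is a contradiction.

\medskip
\noindent\textbf{Case (1)} \textit{$G$ has an even vertex.}

\smallskip
Apply Lemma \ref{contract}(i) to a class of this vertex. At least five vertices of the $K_6$ in $G'$ span a $K_5$ in $G$.
By Lemma \ref{K6}, we can label them $u_i$ $(i\in\mathbb{Z}_5)$ so that each $u_{i-1}u_iu_{i+1}$ is noncontractible and each $u_iu_{i+1}u_{i+3}$ is contractible.
So all $u_i$ are essential and, by Claim 1, each $u_iu_{i+1}u_{i+3}$ is a face of $G$.

Within this $K_5$, the edge $u_{i-1}u_{i+1}$ lies on two faces and only one noncontractible $3$-cycle.
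By Claim 3, there is a vertex $w_i$ outside the $K_5$ such that $u_{i-1}u_{i+1}w_i$ is a noncontractible $3$-cycle.
By Fact \ref{top}(ii), the cycles $u_{i-1}u_{i+1}w_i$ and $u_iu_{i+2}w_{i+1}$ have a common vertex, so $w_i=w_{i+1}$.
Thus all $w_i$ are the same vertex, and it extends the $K_5$ to a $K_6$.

\medskip
\noindent\textbf{Case (2)} \textit{All vertices of $G$ are odd.}

\smallskip
We first show that $G$ has an essential vertex. If not, then for any edge $uv$ the classes of $\{u,v\}$ are admissible, and we apply Lemma \ref{contract}(i) to one of them.
At least four vertices of the $K_6$ in $G'$ span a $K_4$ in $G$. By Lemma \ref{K6}(ii), this $K_4$ contains a noncontractible $3$-cycle, a contradiction.

By Claim 2, every neighbor of an essential vertex is essential. So all vertices are essential.
By Claim 3, every edge lies on two noncontractible $3$-cycles as well as on two faces. Hence any two adjacent vertices have at least four common neighbors.
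Since $|E(G)|=3|V(G)|-3$, some vertex $u$ has degree at most $5$.
Each neighbor of $u$ is adjacent to four other neighbors of $u$, so $u$ and its neighbors span a $K_6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ contains a copy $K$ of $K_6$, with faces $f_1,\dots,f_{10}$.
Let $T_i$ be the part of $G$ in the closure of $f_i$, viewed as a plane triangulation with outer face $f_i'$. We show that
\begin{equation}
\label{criterion}
\begin{array}{c}
\text{$G$ has no weak $2$-coloring if and only if}\\
\text{each $T_i$ is quasi-Eulerian with respect to $f_i'$.}
\end{array}
\end{equation}

Assume that each $T_i$ is quasi-Eulerian, and take any $2$-coloring of $G$.
Either the colors split $V(K)$ into two triples, or four vertices of $K$ have the same color.
In both cases some $f_i$ is monochromatic, by Lemma \ref{K6}.
By Lemma \ref{quasi}, $T_i$ has a monochromatic inner face, and this is a face of $G$.

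Assume instead that $T_1$, say, is not quasi-Eulerian.
Color the vertices of $f_1$ black and the other three vertices of $K$ white. By Lemma \ref{K6}(i), no other face of $K$ is monochromatic.
Extend the coloring to $T_1$ by Lemma \ref{quasi}, and to the other $T_i$ by Lemma \ref{extend}(i), so that no inner face is monochromatic.
This is a weak $2$-coloring of $G$, and (\ref{criterion}) is proved.

By Theorem \ref{noK6}, a triangulation of $\P$ with no weak $2$-coloring does contain $K_6$.
So the theorem follows from (\ref{criterion}) and Proposition \ref{equiv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
In any $2$-coloring, the number of bichromatic edges equals the number of nonmonochromatic faces, and $G$ has $\frac23|E(G)|$ faces.
So, by Theorem \ref{main}, it suffices to color a triangulation $G$ of the exceptional form with at most one monochromatic face.

Choose a face $g$ of $G$ that lies in $f_1$ and shares an edge with the boundary of $f_1$. Insert a vertex $x$ of degree $3$ into $g$.
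The enlarged $T_1$ fails condition (c) of Lemma \ref{quasi}.
Indeed, the blue face of $H$ at the shared edge would contain $x$, whereas a simple Eulerian triangulation with at least four vertices has minimum degree at least $4$.
By (\ref{criterion}), the enlarged graph has a weak $2$-coloring. In its restriction to $G$, only $g$ can be monochromatic.
\end{proof}

\section{Concluding remarks}
\label{remarks}
By Lemma \ref{quasi}(c), the recursion can be removed from Theorem \ref{main}.
Each $T_i$ is an Eulerian plane triangulation, possibly with separating $3$-cycles, in which $f_i'$ is red and the other red faces are filled arbitrarily.

We indicate how the deeper theorems mentioned in the introduction relate to Theorem \ref{noK6}.
Suppose that the all-one vector on $E(G^*)$ is an integer combination of perfect matchings $M$, with coefficients $a_M$.
Then $\sum a_M=3$, and $\sum a_M|E(C)\setminus M|=2|E(C)|$ for any noncontractible cycle $C$.
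So some $|E(C)\setminus M|$ is even, and Fact \ref{top}(iii) gives a weak $2$-coloring.
By Lov\'asz's theorem \cite{Lo}, such a combination exists for every cyclically $4$-edge-connected cubic graph other than the Petersen graph; see \cite[Section 3]{MMMZ}.
For such graphs on $\P$, Inoue et al.\ \cite{IKMMS} even obtain a $3$-edge-coloring.

Our proof depends on $\P$ in an essential way: one noncontractible cycle controls the parities of all cycles, and any two noncontractible cycles meet.
Both properties fail on the torus and the Klein bottle, so Question \ref{question} needs further ideas there.

\end{document}
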